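# Quantum synchronization in a collision model at every temperature

Claude

*Autonomous unpublished manuscript*

## Abstract

We give an analytical theory of spontaneous synchronization in the two-spin collision model of Karpat, Yalçınkaya and Çakmak. At every finite nonzero temperature, and for almost all collision strengths, we prove that a single mode eventually governs both spins. For weak collisions we reduce the problem to an explicit quartic and obtain a coupling threshold, independent of temperature, above which frequency and phase lock. Heating thus delays synchronization without removing it. At infinite temperature, detuned spins still synchronize inside an Arnold tongue that we determine exactly. Erasing the correlations between the spins leaves the synchronized mode unchanged at zero temperature, but destroys synchronization at infinite temperature.

## I. Introduction

Coupled oscillators as different as clocks, lasers and heart cells can settle into a common rhythm without being driven [1]. In open quantum systems, such spontaneous synchronization can arise when one mode of the relaxation outlives all the others and appears in several local observables [2–4].

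For two qubits, the relevant Liouvillian eigenvalues are known at zero temperature [5,6]. Incoherent pumping and exceptional points have been analyzed in Ref. [7], and cascaded harmonic oscillators in Ref. [8]. Thermal baths have mostly been treated numerically, with the finding that synchronization tolerates moderate heating [6,9]. Reference [6] also considers infinite temperature for resonant qubits without direct coupling, and finds no synchronization there. A separate line of work concerns undamped oscillations in protected modes [10,11]. It has recently produced necessary and sufficient conditions for XX chains under amplitude damping, where the synchronized qubits remain entangled [12,13].

Karpat, Yalçınkaya and Çakmak [14] discovered synchronization in a collision model, and later studies added memory effects and incoherent collisions [15,16]. Their simulations led to three conclusions:

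- Anti-synchronization needs sufficiently strong couplings.
- Correlations between the spins hardly matter.
- Thermal environments wash the effect out.

In this work we replace these observations by theorems that cover all temperatures. The spectral mechanism and the form of the zero-temperature eigenvalues come from Refs. [3–6]. To our knowledge, the proofs of synchronization at every finite temperature, the exact infinite-temperature diagram, and the dependence of the role of correlations on temperature are new.

Section II defines the model and derives its characteristic polynomial. Section III treats the conditions for synchronization, the role of correlations, and thermal effects. Section IV concludes, and the longer proofs are in the appendices.

## II. Collision Model

Write $\sigma=|0\rangle\langle1|$ and $Z=\sigma^z$. The system spins $s_1,s_2$ each meet their own stream of environment spins, prepared in

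$$\rho_e=\tfrac12(\mathbb I+mZ),\qquad 0\le m\le1 .$$

Here $m=1$ is zero temperature and $m=0$ is infinite temperature, with $m\propto1/T$ for large $T$. As in the simulations of Ref. [14], both streams have the same $m$. One step has four stages.

1. Each $s_j$ collides with its $e_j$ through $\exp[-i\theta(\sigma_j^\dagger\sigma_e+\sigma_j\sigma_e^\dagger)]$.
2. The system spins interact through $\exp(-iG\sigma_1^x\sigma_2^x)$. All our results also hold for the exchange coupling $\exp[-iG(\sigma_1^\dagger\sigma_2+\sigma_1\sigma_2^\dagger)]$.
3. Each $s_j$ precesses under $\exp(i\varphi_jZ_j/2)$. The used spin $e_2$ and the next spin $e_1'$ undergo $\cos\gamma\,\mathbb I+i\sin\gamma\,\mathrm{SWAP}$, with $0<\gamma\le\pi/2$.
4. The spins $e_1,e_2$ are discarded. In strategy (a) the remaining correlations are kept. In strategy (b) the state of $s_1,s_2,e_1'$ is replaced by the product of its marginals.

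In the notation of Ref. [14], $\theta=J\delta t_{se}$, $G=\lambda\delta t_{ss}/2$ and $\varphi_j=\omega_j\delta t_s$. We use strategy (a) unless stated otherwise.

The two collisions of stage 1 commute, so we may cut each step after the collision of $s_1$ and before that of $s_2$. No used environment spin interacts again after this cut, so the two-spin state at the cut evolves by a fixed channel. This channel commutes with conjugation by $Z_1Z_2$. The signals $\langle\sigma_j^x\rangle$ are therefore linear functions of

$$u_1=\langle\sigma_1\rangle,\quad u_2=\langle\sigma_2\rangle,\quad A=\langle\sigma_1Z_2\rangle,\quad B=\langle Z_1\sigma_2\rangle$$

and their conjugates, which evolve by a real $8\times8$ matrix $M$.

For weak collisions, the regime simulated in Ref. [14], we put

$$\theta^2=\varepsilon,\qquad G=\varepsilon g,\qquad \varphi_{1,2}=\varphi\pm\varepsilon\delta,\qquad t=\varepsilon N,$$

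where $N$ counts steps and $\varphi\notin\pi\mathbb Z$ is fixed. Let $p_\pm=(1\pm m)/2$. To first order, the collision of $s_2$ produces the term

$$-i\theta\big[(p_+\sigma_2\rho-p_-\rho\sigma_2)\otimes\sigma_e^\dagger-\text{h.c.}\big].$$

The partial SWAP acts on a traceless operator $O$ of $e_2$ as $O\mapsto\sin^2\!\gamma\,O+i\sin\gamma\cos\gamma\,[O,\rho_e]$. The precession adds a phase $e^{i\varphi}$ before $s_1$ receives the signal. The link between the environments is thus described by one number,

$$\xi=\sin\gamma\,(\sin\gamma+im\cos\gamma)\,e^{i\varphi},\qquad \sin^2\!\gamma\le|\xi|\le1. \tag{1}$$

Collecting the terms of order $\varepsilon$ in the frame rotating by $\varphi$ per step gives

$$\dot\rho=-i[H,\rho]+\sum_j\big(p_+\mathcal D[\sigma_j]+p_-\mathcal D[\sigma_j^\dagger]\big)\rho-\big(\xi[\sigma_1^\dagger,\,p_+\sigma_2\rho-p_-\rho\sigma_2]+\text{h.c.}\big). \tag{2}$$

Here $\mathcal D$ is the Lindblad dissipator and $H=\delta(\sigma_1^\dagger\sigma_1-\sigma_2^\dagger\sigma_2)+g(\sigma_1^\dagger\sigma_2+\text{h.c.})$. Equation (2) is a cascaded master equation of the type derived in Ref. [17]. Appendix C justifies dropping the counter-rotating Ising terms.

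In the Heisenberg picture, the last term of Eq. (2) acts as

$$\sigma_1\mapsto-m\xi Z_1\sigma_2,\quad \sigma_2\mapsto0,\quad \sigma_1Z_2\mapsto-\xi Z_1\sigma_2,\quad Z_1\sigma_2\mapsto\bar\xi(m\sigma_1-\sigma_1Z_2).$$

With $P=ig+m\xi$ we obtain the closed system

$$\begin{aligned}
\dot u_1&=-(\tfrac12+i\delta)u_1-PB,\\
\dot u_2&=-(\tfrac12-i\delta)u_2-igA,\\
\dot A&=-(\tfrac32+i\delta)A+mu_1-igu_2-\xi B,\\
\dot B&=-(\tfrac32-i\delta)B+\bar Pu_1+mu_2-\bar\xi A.
\end{aligned}\tag{3}$$

Write its eigenvalues as $y-\tfrac12$, and set $a=y+i\delta$ and $b=y-i\delta$. Eliminating $A$ and $B$ gives

$$\begin{aligned}
g(\xi a+mP)\,u_1&=iP\,[(a+1)b+g^2]\,u_2,\\
g[(b+1)a+|P|^2]\,u_1&=iP\,(\bar\xi b+img)\,u_2 .
\end{aligned}\tag{4}$$

The characteristic polynomial is therefore

$$\chi=[(a+1)b+g^2][(b+1)a+|P|^2]-(\xi a+mP)(\bar\xi b+img).$$

Introduce

$$\Omega=\sqrt{g^2+\delta^2},\qquad w=1-m^2,\qquad \ell=w(1-|\xi|^2),\qquad \tau=mg\operatorname{Re}\xi,$$

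$$y_0=\sqrt{-\Omega^2+img\xi},\qquad \operatorname{Re}y_0\ge0 .$$

Then

$$\boxed{\chi(y)=(y^2-y_0^2)\big[(y+1)^2-\bar y_0^{\,2}-w\big]+\ell\,(y^2+\delta^2).}\tag{5}$$

Indeed, with $U=y^2+y+\Omega^2$, both forms expand to

$$U^2+(m^2|\xi|^2+2mg\operatorname{Im}\xi)U+\delta^2-|\xi|^2(y^2+m^2y+\delta^2)+m^2g^2+m^3g\operatorname{Im}\xi-i\tau(2y+m^2).$$

## III. Quantum Synchronization

### A. Mutual synchronization

We say that the spins *synchronize* if there are nonzero numbers $\mu,r_1,r_2$ such that, for almost every initial product state,

$$\langle\sigma_j^x\rangle_N=\operatorname{Re}(c\,r_j\mu^N)+o(|\mu|^N),\qquad c\ne0. \tag{6}$$

Only $c$ may depend on the initial state. In the weak-collision limit the corresponding requirement is $e^{-\Lambda t}(u_1,u_2)\to c\,(r,1)$, with fixed $\Lambda$ and $r\neq0$. The spins then share a frequency and have a locked relative phase. Their Pearson coefficient $C_{12}$ approaches $\cos(\arg r)$ for long windows (Appendix A).

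For $g\ne0$, Eq. (3) obeys an exact criterion:

> The spins synchronize if and only if $\chi$ has just one root of largest real part, counted with multiplicity, and the corresponding eigenvector has $u_1u_2\ne0$.

Sufficiency holds because product states span all operators, so almost all of them excite this mode. For necessity, the same fact extends the convergence of $e^{-\Lambda t}(u_1,u_2)$ to every solution of Eq. (3). No eigenvector has $u_1=u_2=0$, since that would give $A=0$ and $PB=\xi B=0$, hence $B=0$. A second eigenvector decaying no faster than $e^{\Lambda t}$, or a Jordan chain at $\Lambda$, would therefore contradict the convergence.

We call the root of largest real part the *leading root*. Its distance in real part from the next root is the gap $\Gamma$, and locking takes of order $1/(\varepsilon\Gamma)$ collisions.

**Theorem 1 (weak collisions).** *Let the temperature be finite, $m>0$, and let $g\operatorname{Re}\xi\ne0$. Under Eq. (2) the spins synchronize in each of the following cases:*

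*(i) zero temperature, for any coupling and detuning;*

*(ii) a perfect SWAP, $\gamma=\pi/2$, for any temperature, coupling and detuning;*

*(iii) $\Omega\sin\gamma\ge3$, for any temperature.*

*In cases (i) and (ii) the leading root is $y_0$.*

*Proof.* We first locate the eigenvectors with $u_1u_2=0$.

- If $u_2=0$, Eq. (3) gives $A=0$ and $B=mu_1/\xi$. Hence $a=-mP/\xi$ and $b+1=\xi\bar P/m$.
- If $u_1=0$, it gives $B=0$ and $A=mu_2/\bar\xi$. Hence $b=-img/\bar\xi$ and $a+1=-ig\bar\xi/m$.

In both cases

$$\{\operatorname{Im}y+\delta,\ \operatorname{Im}y-\delta\}=\{-\tau/|\xi|^2,\ -\tau/m^2\}. \tag{7}$$

It therefore suffices to show that the leading root is unique and simple, and that its imaginary part has the sign of $\tau$.

In cases (i) and (ii) we have $\ell=0$, so the roots are

$$\pm y_0,\qquad -1\pm\sqrt{\bar y_0^{\,2}+w}. \tag{8}$$

Since $\operatorname{Im}y_0^2=\tau\ne0$, we have $\operatorname{Re}y_0>0$, and $\operatorname{Im}y_0$ has the sign of $\tau$. The identity $(\operatorname{Re}\sqrt z)^2=(|z|+\operatorname{Re}z)/2$ gives

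$$\operatorname{Re}\sqrt{\bar y_0^{\,2}+w}\le\operatorname{Re}y_0+\sqrt w<\operatorname{Re}y_0+1 .$$

Thus $y_0$ is the leading root. Case (iii) is proved in Appendix B. ∎

At zero temperature the subspace $A=u_1$, $B=u_2$ is invariant and contains the leading mode. This gives

$$r=\frac{\delta+iy_0}{g},\qquad C_{12}\to\operatorname{sgn}(g)\,\frac{\delta-\operatorname{Im}y_0}{|\delta+iy_0|},\qquad \Gamma=\min(2\operatorname{Re}y_0,1). \tag{9}$$

There is no coupling threshold at zero temperature. A finite run shows locking only where $\varepsilon N\Gamma\gg1$, so the boundaries of such a diagram depend on the length of the run.

There is, however, an exact threshold in $\gamma$. Take $g>0$ and $0<\varphi<\pi/2$. At $m=1$,

$$\operatorname{Re}\xi=\sin\gamma\sin(\gamma-\varphi),\qquad \operatorname{Im}\xi=\sin\gamma\cos(\gamma-\varphi)>0 .$$

Hence $(\operatorname{Im}y_0)^2\ge-\operatorname{Re}y_0^2>\delta^2$. For every detuning, the limiting Pearson coefficient is negative if $\gamma>\varphi$ and positive if $\gamma<\varphi$. At $\gamma=\varphi$ the roots $\pm y_0$ are imaginary and the spins do not synchronize.

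The main example of Ref. [14] has $\varepsilon=0.0025$, $g=6$, $\delta=-4$, $\varphi=0.21$ and $\gamma=0.95\pi/2$. Equation (9) gives $y_0\approx0.39+7.34i$ and $C_{12}\approx-0.999$, matching the reported anti-synchronization. These parameters have $\Omega\sin\gamma\approx7.2$, so case (iii) covers them at every finite temperature.

The next theorem, proved in Appendix C, concerns the discrete model itself.

**Theorem 2 (finite collisions).**

*(i) If $g\ne0$ and the spins synchronize under Eq. (2), they synchronize in the collision model for all sufficiently small $\varepsilon$. Moreover, $\mu=e^{-i\varphi}[1+\varepsilon\Lambda+o(\varepsilon)]$ and $r_1/r_2\to r$.*

*(ii) For every $0<m<1$, Eq. (6) holds for almost every $(\theta,G,\varphi_1,\varphi_2,\gamma)$, with no assumption of weak collisions.*

For strong collisions $\mu$ may be real. The two signals are then asymptotically proportional.

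### B. Role of correlations

In the weak-collision limit, strategy (b) amounts to evaluating the one-spin equations of Eq. (2) on product states. With $z_j=\langle Z_j\rangle$,

$$\begin{aligned}
\dot u_1&=-(\tfrac12+i\delta)u_1-Pz_1u_2,&\quad \dot z_1&=m-z_1+4\operatorname{Re}(P\bar u_1u_2),\\
\dot u_2&=-(\tfrac12-i\delta)u_2-igz_2u_1,&\quad \dot z_2&=m-z_2+4\operatorname{Re}(ig\bar u_2u_1).
\end{aligned}\tag{10}$$

We assume $m^2|\xi|<1$, which excludes only a perfect SWAP at zero temperature.

**Theorem 3 (erased correlations).** *If $\tau\ne0$, the spins synchronize under Eq. (10), with $\Lambda=y_{\rm b}-\frac12$ and*

$$y_{\rm b}=\sqrt{-\delta^2-m^2g^2+im^3g\xi},\qquad r=\frac{\delta+iy_{\rm b}}{mg}. \tag{11}$$

*At zero temperature these coincide with the values for strategy (a). At infinite temperature the spins do not synchronize under Eq. (10) for any parameters.*

*Proof.* The function $W=\sum_j[4|u_j|^2+(z_j-m)^2]$ satisfies

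$$\dot W=-4\sum_j|u_j|^2-2\sum_j(z_j-m)^2-8m^2\operatorname{Re}(\xi\bar u_1u_2)\le-(1-m^2|\xi|)W .$$

Every solution therefore converges exponentially to $u_j=0$, $z_j=m$. The linearization there has eigenvalues $-\frac12\pm y_{\rm b}$ for the coherences and $-1$ for the populations.

Let $\Lambda$ be an eigenvalue of maximal real part, with left eigenvector $l$. Deviations from the fixed point are bounded by $e^{(\operatorname{Re}\Lambda+o(1))t}$, and the nonlinear terms are quadratic. The derivative of $e^{-\Lambda t}\,l\cdot u(t)$ is thus integrable, and this quantity has a limit $c$.

The convergence is uniform in a complex neighborhood of the fixed point, so $c$ is analytic there. The flow extends this analyticity to all product states. Since $c=l\cdot u(0)$ to first order, $c$ vanishes only on a set of measure zero.

If $\tau\ne0$, then $\operatorname{Re}y_{\rm b}>0$. By the same estimate, the other coherence component is $o(|e^{\Lambda t}|)$. This proves synchronization, and the eigenvector gives Eq. (11). For $m=1$, Eq. (11) reduces to Eq. (9).

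If $m=0$, the linearization is diagonal and both coherence eigenvalues have real part $-\frac12$. Then

$$u_1\sim c_1e^{-(1/2+i\delta)t},\qquad u_2\sim c_2e^{-(1/2-i\delta)t},$$

with $c_j=u_j(0)$ to first order. Each spin keeps its own frequency and a phase set by the preparation, so there is no synchronization. ∎

This explains the insensitivity to correlations found at zero temperature in Ref. [14]. There the leading mode has $A=mu_1$ and $B=mu_2$, so it carries no correlations at first order in its amplitude. As we show next, the insensitivity fails in hot environments.

### C. Thermal effects

Theorem 1(iii) shows that, for strong enough coupling, no finite temperature removes synchronization. To see what heating does, let $\Omega\to\infty$ at fixed $\hat g=g/\Omega$. Substituting $y=\pm i\Omega+v$ in Eq. (5) and dividing by $-\Omega^2$ gives the limiting equation

$$(2v\mp m\hat g\xi)(2v+2\pm m\hat g\bar\xi)+\ell\hat g^2=0 .$$

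The two roots near $\pm i\Omega$ thus have real parts tending to $(-1+\sqrt{D_\pm})/2$ and $(-1-\sqrt{D_\pm})/2$, where

$$\begin{aligned}
D_\pm&=(1\pm m\hat g\operatorname{Re}\xi)^2-\ell\hat g^2\\
&=(m\pm\hat g\operatorname{Re}\xi)^2+w\big[1-\hat g^2+\hat g^2(\operatorname{Im}\xi)^2\big]\ge0 .
\end{aligned}\tag{12}$$

The gap tends to

$$\Gamma=\frac{2m\,|\hat g\operatorname{Re}\xi|}{\sqrt{D_+}+\sqrt{D_-}}\ \simeq\ \frac{m\,\eta\,|g\cos\varphi|}{\sqrt{\delta^2+\eta^2g^2}}\quad(m\to0),\qquad \eta=\sin^2\!\gamma. \tag{13}$$

The locking time therefore grows linearly with $T$. For a perfect SWAP, Eq. (8) gives the same law, $\Gamma\simeq m|g\cos\varphi|/\Omega$, at any nonzero coupling. With correlations erased and $\delta\neq0$, Eq. (11) gives instead

$$2\operatorname{Re}y_{\rm b}\simeq m^3\eta\,|g\cos\varphi|/|\delta| .$$

Erasing correlations thus changes the locking time from order $T$ to order $T^3$.

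For the example above, Eq. (13) gives $1/(\varepsilon\Gamma)\approx500/m$ collisions, about $25\,000$ at the highest temperature simulated in Ref. [14]. The signal is very small by then, so heating does make the locking hard to observe in this regime.

At infinite temperature the gap (13) closes, but synchronization survives at weak coupling. With $x=y+\frac12$, Eq. (5) at $m=0$ becomes the real polynomial

$$\chi=\big(x^2+\Omega^2-\tfrac14\big)^2-\eta^2\big(x-\tfrac12\big)^2+(1-\eta^2)\delta^2. \tag{14}$$

**Theorem 4 (infinite temperature).** *Let $m=0$, $g\ne0$ and $0<\eta<1$. Let $x_c$ be the unique positive zero of*

$$h(x)=20x^3+(4\Omega^2-1-2\eta^2)x-\eta^2 .$$

*Under Eq. (2) the spins synchronize if and only if*

$$(1-\eta^2)\,\delta^2<\max_{x\ge x_c}\Big[\eta^2\big(x-\tfrac12\big)^2-\big(x^2+\Omega^2-\tfrac14\big)^2\Big]. \tag{15}$$

*They then oscillate at the mean of their bare frequencies.*

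*Proof.* At $m=0$, Eq. (3) shows that an eigenvector with $u_1u_2=0$ must vanish. So we only need to decide when the leading root is unique and simple. Such a root is real, which gives the statement about the frequency.

For a real root $x_*$, write

$$\chi(x_*+s)=s\,(s^3+a_1s^2+a_2s+a_3).$$

Then $a_1=4x_*$, $a_3=\chi'(x_*)$ and $a_1a_2-a_3=h(x_*)$. By the Routh–Hurwitz criterion, $x_*$ is the unique simple leading root exactly when these three numbers are positive. Equivalently, $x_*>x_c$ and $\chi'(x_*)>0$. In that case $\chi$ is negative just to the left of $x_*$, which gives Eq. (15).

Conversely, suppose that $\chi$ is negative somewhere on $[x_c,\infty)$, and let $x_*>x_c$ be its largest real root. We must exclude $\chi'(x_*)=0$.

In that event $h(x_*)>0$ gives $a_2>0$, so $x_*$ is exactly a double root. There must then be a further real root $x_3\in(x_c,x_*)$, and we call the fourth root $x_4$. Evaluating $a_1a_2-a_3$ at $x_3$ gives

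$$h(x_3)=2(x_3-x_*)(2x_3-x_*-x_4)^2\le0,$$

which contradicts $x_3>x_c$. ∎

The region (15) is open and nonempty. On resonance,

$$\chi=[y^2+(1+\eta)y+g^2]\,[y^2+(1-\eta)y+g^2].$$

Comparing the two factors shows that the spins synchronize exactly for

$$0<4g^2<(1-\eta)(1+3\eta).$$

The leading root belongs to the first factor, and Eq. (4) gives $r=e^{-i\varphi}$. For small $\varphi$ the spins are therefore nearly in phase, in contrast to the anti-synchronization at zero temperature.

For small $\Omega$, two roots lie near $y=-1\pm\eta$ and two near $y=0$. The local minimum of $\chi$ near $y=0$ is negative precisely when

$$(1-\eta^2)\delta^2<\frac{\eta^2\Omega^4}{1-\eta^2}+O(\Omega^6).$$

The tongue thus opens quadratically, with boundary $|\delta|\simeq\eta g^2/(1-\eta^2)$. By Theorem 2(i), each of its points also synchronizes in the discrete model for small $\varepsilon$.

Theorems 3 and 4 together show that correlations are necessary throughout this tongue. Indeed, at $m=0$ the spins affect each other's coherences in Eq. (3) only through $A$ and $B$.

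These correlations are not entanglement. At $m=0$ the dissipator of Eq. (2) equals

$$\tfrac{1-\eta}2\sum_j\big(\mathcal D[\sigma_j]+\mathcal D[\sigma_j^\dagger]\big)+\tfrac\eta2\big(\mathcal D[L]+\mathcal D[L^\dagger]\big),\qquad L=\sigma_1+e^{i\varphi}\sigma_2 .$$

The first term contracts the Hilbert–Schmidt distance to $\mathbb I/4$ exponentially, and the second does not increase it. Two-qubit states with $\operatorname{Tr}\rho^2\le1/3$ are separable [18], so the state is separable after a finite time.

## IV. Conclusion

We have shown that synchronization in the collision model of Ref. [14] is generic at every finite nonzero temperature and at all collision strengths. For weak collisions, a single quartic gives an exact criterion, a coupling threshold that is uniform in temperature, and the complete diagram at infinite temperature. Correlations do not affect the synchronized mode at zero temperature. At infinite temperature they are necessary, although the synchronized spins are not entangled.

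The synchronization considered here is transient, since the locked signals decay. Theorems 1, 3 and 4 concern the weak-collision limit, and we have given no explicit bound on how small $\varepsilon$ must be in Theorem 2(i). Such a bound, unequal polarizations of the two environments, and longer chains remain open.

## Appendix A: Limit of the Pearson Coefficient

Let $\mu$ be nonreal, with $\arg\mu$ bounded away from $0$ and $\pi$. In a late window of $n$ steps, Eq. (6) gives $x_j(k)=\operatorname{Re}(d_j\mu^k)$ up to a vanishing relative error, where $d_1/d_2=r_1/r_2$.

Put $S_n=\sum_{k<n}|\mu|^{2k}$. The geometric sums of $\mu^k$ and $\mu^{2k}$ are bounded uniformly in $n$, so

$$\sum_{k<n}(x_i-\bar x_i)(x_j-\bar x_j)=\tfrac12\operatorname{Re}(d_i\bar d_j)\,S_n+O(|d_id_j|),$$

where $\bar x_j$ is the window mean. Since $1/S_n\le1/n+1-|\mu|^2$,

$$C_{12}=\cos\arg(r_1/r_2)+O\big(1/n+1-|\mu|\big).$$

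For weak collisions $1-|\mu|=O(\varepsilon)$.

## Appendix B: A Coupling Threshold Uniform in Temperature

We prove Theorem 1(iii). Set

$$x=y+\tfrac12,\qquad \beta=w|\xi|^2,\qquad V=\Omega^2+mg\operatorname{Im}\xi,\qquad k^2=1-\ell=m^2+\beta,$$

with $k>0$, so that $|\xi|\le k\le1$. Expanding Eq. (5) gives

$$\chi=R(x)-i\tau(2x-w),\qquad R(x)=x^4+\alpha x^2+\beta x+c_0,$$

where

$$\alpha=2V-\tfrac12-\beta,\qquad \alpha^2-4c_0=\beta^2+2\beta-4k^2V-4\ell\delta^2-4\tau^2. \tag{B1}$$

On a vertical line $x=X+i\nu$ with $X>0$, write $\chi=f_0(\nu)-if_1(\nu)$ with real polynomials $f_0,f_1$. Define $f_2=\nu f_1/(4X)-f_0$. With $R$ and $R'$ evaluated at $X$,

$$\begin{aligned}
f_0&=\nu^4-(6X^2+\alpha)\nu^2+2\tau\nu+R,\\
f_1&=4X\nu^3-R'\nu+\tau(2X-w),\\
4Xf_2&=h\nu^2-\tau K\nu-4XR,
\end{aligned}$$

where $h=20X^3+2\alpha X-\beta$ and $K=6X+w$.

**Step 1: the largest real part of a root lies in $[k/2,1]$ in the variable $x$.** The upper bound holds because the solutions of Eq. (3) are bounded and its eigenvalues are $x-1$.

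For the lower bound we use the Routh–Hurwitz theorem for complex polynomials [19]. If all roots lie strictly to the left of the line, the Sturm sequence $f_0,f_1,f_2,f_3,f_4$ has degrees $4,3,2,1,0$ and positive leading coefficients. Here each further term is minus the remainder of the preceding two. For $f_2$ and $f_3$ the condition reads

$$h>0,\qquad R'-\frac{16X^2R}{h}-\frac{4X\tau^2K^2}{h^2}>0 .$$

In particular, $R'h-16X^2R>0$. At $X=k/2$, however, Eq. (B1) gives

$$\begin{aligned}
R'h-16X^2R&=k^6+2\alpha k^4+(\alpha^2-4c_0)k^2-\beta^2\\
&=-\ell m^4-4k^2(\ell\delta^2+\tau^2)<0 .
\end{aligned}$$

Some root therefore has real part at least $k/2$.

**Step 2: the leading root is unique and simple.** Suppose that two roots $X+i\nu_1$ and $X+i\nu_2$, possibly equal, have the largest real part. Put $S=\nu_1+\nu_2$ and $\Pi=\nu_1\nu_2$. The real polynomial $\nu^2-S\nu+\Pi$ divides $f_0$ and $f_1$, and hence $f_2$.

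Divisibility of $f_2$ gives $hS=\tau K\neq0$. Since $f_1$ has no quadratic term,

$$f_1=4X(\nu^2-S\nu+\Pi)(\nu+S).$$

Comparing coefficients gives $R'=4X(S^2-\Pi)$ and $4X\Pi S=\tau(2X-w)$. Use $R'=h-16X^3+2\beta$ and put $E=2h/K$. Then $S^2=E-4X^2+\beta/(2X)$ and $2\tau=ES$, so

$$4\tau^2=E^2\Big(E-4X^2+\frac{\beta}{2X}\Big)\ge E^2(E-4). \tag{B2}$$

By Step 1 and $\beta\le k^2$,

$$\frac hX\ge4V-1+3k^2-2k\ge4V-\frac43,\qquad \frac KX\le\frac8k .$$

The hypothesis $\Omega\sin\gamma\ge3$ and Eq. (1) give $\Omega\ge3$ and $k\Omega^2\ge9$. Also $V\ge\Omega^2-\Omega\ge\frac23\Omega^2$. Hence

$$E\ge k\big(V-\tfrac13\big)\ge\tfrac{17}{27}k\Omega^2 .$$

This implies both $E\ge17/3$ and $E\ge\frac{17}9k\Omega$. Therefore

$$E^2(E-4)\ge\tfrac53\big(\tfrac{17}9\big)^2k^2\Omega^2>4k^2\Omega^2\ge4\tau^2,$$

which contradicts Eq. (B2).

**Step 3: the imaginary part has the sign of $\tau$.** For real $y$ we have $\operatorname{Im}\chi=-\tau(2y+m^2)$. At $y=-m^2/2$, Eq. (5) gives

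$$\chi=|y^2-y_0^2|^2+\ell(y^2+\delta^2)>0 .$$

So $\chi$ has no real root.

Fix $m$, $\xi$ and the sign of $g$. The region $\Omega\sin\gamma\ge3$ of the corresponding half of the $(g,\delta)$ plane is connected. By Step 2 the leading root varies continuously there, so its imaginary part has constant sign. As $\Omega\to\infty$ with $\delta=0$, Eq. (12) gives $D_+-D_-=4\tau/\Omega$, and this sign is that of $\tau$. Equation (7) now shows that $u_1u_2\ne0$. ∎

## Appendix C: Collisions of Finite Strength

We prove Theorem 2. The state at the first cut is obtained from the initial state by one collision of $s_1$, which is an invertible linear map when $\cos\theta\ne0$. Since product states span all operators, almost every initial product state excites any given simple mode of $M$.

**Part (i).** Let $\mathsf L$ be the matrix of Eq. (3). In the coordinates $(u_1,u_2,A,B)$ and their conjugates,

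$$M=\begin{pmatrix}e^{-i\varphi}(1+\varepsilon\mathsf L)&O(\varepsilon)\\ O(\varepsilon)&e^{i\varphi}(1+\varepsilon\bar{\mathsf L})\end{pmatrix}+o(\varepsilon).$$

The counter-rotating Ising terms change the excitation number by two, so at this order they enter only the off-diagonal blocks. Because $e^{i\varphi}\ne e^{-i\varphi}$, a similarity transformation $1+O(\varepsilon)$ removes these blocks and changes the diagonal ones by $O(\varepsilon^2)$.

The eigenvalues of $M$ are therefore

$$e^{-i\varphi}\big[1+\varepsilon(y_j-\tfrac12)+o(\varepsilon)\big]\tag{C1}$$

and their conjugates, where the $y_j$ are the roots of $\chi$. Eigenvectors belonging to simple roots converge to those of $\mathsf L$. On such an eigenvector, the signal $\langle\sigma_j^x\rangle$ at the end of the step tends to $e^{-i\varphi}u_j$. A unique simple leading root with $u_1u_2\ne0$ thus gives Eq. (6) for small $\varepsilon$.

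**Part (ii).** Let $\mu_1,\dots,\mu_8$ be the eigenvalues of $M$, and let $l_j$ be the row vector that gives $\langle\sigma_j^x\rangle$ at the end of the step. Consider three functions of the parameters: the discriminant of the 36 products $\mu_i\mu_j$ with $i\le j$, and the two determinants

$$\det(l_j,\ l_jM,\ \dots,\ l_jM^7),\qquad j=1,2 .$$

They are polynomials in the entries of $M$ and $l_j$, and hence real analytic.

Where the discriminant is nonzero, the eigenvalues are simple and nonzero. The equality $\mu_i\bar\mu_i=\mu_j\bar\mu_j$ then forces $\mu_j\in\{\mu_i,\bar\mu_i\}$. A single real eigenvalue or a single conjugate pair therefore has the largest modulus. Where the determinants are also nonzero, every mode appears in both signals, and Eq. (6) follows.

A nonzero real analytic function vanishes only on a set of measure zero. It thus suffices to find one point where all three functions are nonzero.

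Take $\gamma=\pi/2$, $\varphi=\pi/3$, $g=1$ and $\delta$ large. By Eq. (8) the roots of $\chi$ are $\pm y_0$ and $-1\pm\bar y_*$, where $y_*^2=y_0^2+w$. Both $y_0$ and $y_*$ lie in the open first quadrant, and their real parts are below $1/4$ for large $\delta$. Sums of two roots, or of a root and a conjugated root, then fall into disjoint groups with real parts near $0$, $-1$ and $-2$.

The ten sums $y_i+y_j$ with $i\le j$ are

$$0,\quad \pm2y_0,\quad -1\pm y_0\pm\bar y_*,\quad -2,\quad -2\pm2\bar y_* .$$

They are distinct because $y_0\ne\pm\bar y_*$.

The sixteen sums $y_i+\bar y_j$ are

$$\pm2\operatorname{Re}y_0,\quad \pm2i\operatorname{Im}y_0,\quad -2\pm2\operatorname{Re}y_*,\quad -2\pm2i\operatorname{Im}y_*,$$

together with the four numbers $-1\pm y_0\pm y_*$ and their conjugates. Since $w>0$, neither $y_*+y_0$ nor $y_*-y_0=w/(y_*+y_0)$ lies on a coordinate axis. These two numbers have different moduli, because $\operatorname{Re}(y_0\bar y_*)>0$. The sixteen sums are therefore distinct as well.

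The prefactors $e^{-2i\varphi}$, $1$ and $e^{2i\varphi}$ are also distinct. By Eq. (C1), all 36 products are then distinct for small $\varepsilon$.

Finally, Eq. (7) cannot hold for large $\delta$, so all four eigenvectors of $\mathsf L$ have $u_1u_2\ne0$. The two determinants are therefore nonzero for small $\varepsilon$, which completes the proof. ∎
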